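\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\C{\mathcal{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Tr{\mathop{\mathrm{Tr}}}

\begin{document}

\title{Cubes of symmetric designs beyond difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cube of symmetric designs is an $n$-dimensional $\{0,1\}$-array in which
every $2$-dimensional slice is a symmetric design. Kr\v{c}adinac,
Pav\v{c}evi\'{c}, and Tabak found two group cubes of order $4^m$ that are not
difference cubes, in every dimension $n\ge 3$. We replace two by a doubly
exponential function of~$m$, construct cubes that are not even group cubes,
and show that for large~$m$ all slices of a cube can be pairwise inequivalent.
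We also construct $3$-cubes for infinitely many parameters for which no group
contains a difference set, and cubes of all dimensions with parameters of Ionin type.
\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional Hadamard matrices go back to Shlichta~\cite{PS79}, and
de~Launey~\cite{dL90} extended the idea to many other kinds of designs. The case
of symmetric designs was taken up by Kr\v{c}adinac, Pav\v{c}evi\'{c}, and
Tabak~\cite{KPT}. A difference set gives a \emph{difference cube} in every dimension,
and they observed that a design whose blocks are difference sets gives a more
general \emph{group cube}. Their main result \cite[Theorem~4.3]{KPT} is that for
all $m\ge2$ and $n\ge3$ there are at least two inequivalent $n$-dimensional group
cubes with parameters
\begin{equation}\label{par}
(4^m,\ 2^{m-1}(2^m-1),\ 2^{m-1}(2^{m-1}-1))
\end{equation}
that are not difference cubes. Each of them has two kinds of slices. Cubes that
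are not group cubes were found there only by computer, for $(16,6,2)$ and $n=3$.

Small cubes were studied further in~\cite{KP24}. Bahmanian and
Suda~\cite{BS26} proved that a Hadamard matrix of order~$h$ gives cubes of all
dimensions with parameters $(h^2,h(h-1)/2,h(h-2)/4)$, and the new difference sets
of K\"{o}lsch~\cite{LK26} supply further difference cubes. As far as we know,
difference sets have not been ruled out for any parameters for which a cube of
dimension at least~$3$ has been constructed. It was therefore still conceivable
that cubes exist only when difference sets do.

In this paper we show that this is not so. We construct $3$-cubes of
$(4q^2,2q^2-q,q^2-q)$ designs for all odd prime powers $q\not\equiv7\pmod 8$.
By a theorem of Schmidt~\cite{Sch26}, infinitely many of these parameters admit no
difference set in any group. We also strengthen the main result of~\cite{KPT}
for its own parameters~\eqref{par}, in every dimension $n\ge3$. The number of
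inequivalent non-difference group cubes is at least $2^{(1/4-o(1))m^24^m}$, and
is at least $2^{62}$ already for $m=4$. Non-group cubes exist for all $m\ge2$, and
their number is at least $2^{(1-o(1))m2^{mn}}$. For large~$m$ there are cubes in
which no two slices are equivalent, even as Hadamard matrices.

The paper is organised as follows. Section~\ref{sec2} contains the definitions
and a test for recognising non-group cubes. In Section~\ref{sec3} we build a
$3$-dimensional Goethals--Seidel array and obtain cubes without difference sets
(Theorem~\ref{nods}).

Section~\ref{sec4} deals with cubes made from affine designs. They give
non-group cubes with all McFarland parameters, and lead to cubes of arbitrary
dimension with parameters such as $(160,54,18)$.

The three results on the parameters~\eqref{par} are Theorems~\ref{manyng},
\ref{manyg}, and~\ref{allslices} of Section~\ref{sec5}. In Section~\ref{sec6} we
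look at small cases, including non-group cubes for $(13,4,1)$ and $(15,7,3)$.

We separate cubes from difference sets only in dimension~$3$. The same question
for $n\ge4$ remains open, as does the existence of the $(25,9,3)$ cubes
mentioned in~\cite{KPT}.

\section{Definitions}\label{sec2}

We follow the terminology of~\cite{KPT}, and refer to~\cite{BJL99} for standard
facts about designs. The bracket $[P]$ is $1$ or $0$ according as $P$ is true or false.

Let $X$ be a set of size~$v$. An \emph{$n$-cube} of order $v$ is a function
$C:X^n\to\{0,1\}$. Fixing all coordinates but the $i$-th gives a \emph{line} in
direction~$i$, which we regard as a vector in $\{0,1\}^X$. Fixing all coordinates
but two, in positions $i<j$, gives a \emph{slice}. This is a matrix with rows
indexed by the $i$-th coordinate. The set $\C^n(v,k,\lambda)$ consists of the cubes
in which every slice~$A$ is an incidence matrix of a symmetric $(v,k,\lambda)$
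design, that is, $AA^t=(k-\lambda)I+\lambda J$. The matrix $A^t$ then satisfies
the same equation. Usually $X$ will be a product $Y\times Z$, and we write
$C(y,z)$ with $y\in Y^n$, $z\in Z^n$ for $C((y_1,z_1),\ldots,(y_n,z_n))$.

Two cubes are \emph{equivalent} if one is obtained from the other by permuting the
$n$ coordinates and permuting $X$ in each coordinate. An equivalence class has at
most $n!\,(v!)^n$ members. For slices, equivalence means isomorphism of designs
up to duality. Two $\{\pm1\}$-matrices are \emph{Hadamard equivalent} if one is
obtained from the other by permuting and negating rows and columns, and possibly
transposing.

The \emph{signed form} of $C$ is $F=1-2C$. A cube belongs to
$\C^n(4u^2,2u^2-u,u^2-u)$ if and only if every slice of its signed form is a
Hadamard matrix with all row sums equal to~$2u$.

Let $G$ be a group of order~$v$, and let $\{B_g\mid g\in G\}$ be a symmetric
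design on~$G$ whose blocks are difference sets. The associated \emph{group cube} is
\begin{equation}\label{gcube}
C(g_1,\ldots,g_n)=[g_2\cdots g_n\in B_{g_1}].
\end{equation}
Its slices involving the first coordinate are equivalent to the given design, and
its other slices are equivalent to developments of the blocks
\cite[Theorem~4.1]{KPT}. If $B_g=g^{-1}B_1$ for all~$g$, it is a
\emph{difference cube}, and then all slices are equivalent. A \emph{non-group} or
\emph{non-difference} cube is one not equivalent to any cube of the respective kind.

\begin{lemma}\label{lines}
If $C\in\C^n(v,k,\lambda)$ has more than $v$ distinct lines in every direction,
then $C$ is a non-group cube.
\end{lemma}

\begin{proof}
A line of~\eqref{gcube} in the first direction depends only on $g_2\cdots g_n$, so
there are at most~$v$ such lines. An equivalence only permutes the numbers of
distinct lines in the $n$ directions.
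\end{proof}

\section{Goethals--Seidel cubes}\label{sec3}

Let $G$ be an additive abelian group of order~$u^2$, and let
$\F_4=\{0,1,\omega,\omega^2\}$. We consider four functions $f_t:G\to\{\pm1\}$,
$t\in\F_4$, such that
\begin{equation}\label{sds}
\sum_{x\in G}f_t(x)=u\ \ (t\in\F_4),\qquad
\sum_{t\in\F_4}\sum_{x\in G}f_t(x)f_t(x+d)=0\ \ (d\ne0).
\end{equation}
The array of Goethals and Seidel~\cite{GS70} turns such functions into a Hadamard
matrix. We need a $3$-dimensional version of the array that also has constant line sums.

For $a,b\in\F_4$ put $\langle a,b\rangle=a^2b+ab^2\in\F_2$. This form is
symmetric and biadditive, $\langle a,a\rangle=0$, and
$(a+b)^3=a^3+b^3+\langle a,b\rangle$. Note that $a^3=[a\neq0]$. For $y\in\F_4^3$ define
$$\varepsilon_1(y)=(-1)^{y_2^3+y_3^3},\quad
\varepsilon_2(y)=(-1)^{\langle y_1,y_2\rangle+y_3^3},\quad
\varepsilon_3(y)=(-1)^{\langle y_1+y_2,y_3\rangle}.$$
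Let $\sigma(y)=-1$ if $y_1+\omega y_2+\omega^2y_3=0$, and $\sigma(y)=1$ otherwise.

\begin{theorem}\label{gs}
If the functions $f_t$ satisfy~\eqref{sds}, then
$$F(y,z)=\sigma(y)\,f_{y_1+y_2+y_3}\big(\varepsilon_1(y)z_1+\varepsilon_2(y)z_2+\varepsilon_3(y)z_3\big),
\quad y\in\F_4^3,\ z\in G^3,$$
is the signed form of a cube in $\C^3(4u^2,2u^2-u,u^2-u)$.
\end{theorem}

\begin{proof}
Take a slice in positions $i<j$, and let $l$ be the third position. As $y_j$ runs
over $\F_4$, so does $y_1+y_2+y_3$, and $\sigma(y)$ equals $-1$ exactly once. Hence
each row has sum $3u-u=2u$. The inner product of distinct rows $(y_i,z_i)$ and
$(y_i,z_i')$ is the sum of the autocorrelations of the four functions~$f_t$, each
taken at $z_i-z_i'$ or $z_i'-z_i$. Autocorrelations are even functions, so this sum
vanishes by~\eqref{sds}.

It remains to consider rows $(y_i,z_i)$ and $(y_i+a,z_i')$ with $a\ne0$. We show
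that for each $y_j$ the contributions of the columns $\{y_j\}\times G$ and
$\{y_j+a\}\times G$ to their inner product cancel. Write $y^i$, $y^j$, $y^{ij}$
for the triples obtained from $y$ by adding~$a$ in the indicated positions. The
signs $\eta_b=(-1)^{\langle a,y_b\rangle}$, $b=1,2,3$, are the same for all four
triples. The definitions give the following rule:
\begin{equation}\label{rule}
\text{adding $a$ to $y_b$ multiplies $\varepsilon_c$ by }
\begin{cases}\eta_c&\text{if }b<c,\\ -\eta_b&\text{if }b>c.\end{cases}
\end{equation}
Put $\eta=\eta_j$ and $t=y_1+y_2+y_3$, and for $d\in G$ let
$$R(d)=\sum_{x-\eta x'=d}f_t(x)f_{t+a}(x').$$

In a column $(y_j,z_j)$, the two rows have entries $\sigma(y)f_t(x)$ and
$\sigma(y^i)f_{t+a}(x')$ for certain $x,x'\in G$. As $z_j$ runs over~$G$, so
does~$x$, while $x-\eta x'$ stays constant because
$\varepsilon_j(y^i)=\eta\varepsilon_j(y)$. These columns therefore contribute
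$\sigma(y)\sigma(y^i)R(d_1)$, where
$$d_1=\varepsilon_i(y)z_i-\eta\varepsilon_i(y^i)z_i'
+\big(\varepsilon_l(y)-\eta\varepsilon_l(y^i)\big)z_l.$$
In the columns $\{y_j+a\}\times G$, the function $f_t$ occurs in the second row and
$f_{t+a}$ in the first. In the same way they contribute
$\sigma(y^j)\sigma(y^{ij})R(d_2)$, where
$$d_2=-\eta\varepsilon_i(y^j)z_i+\varepsilon_i(y^{ij})z_i'
+\big(\varepsilon_l(y^{ij})-\eta\varepsilon_l(y^j)\big)z_l.$$

By~\eqref{rule}, adding $a$ to $y_j$ multiplies $\varepsilon_i$ by $-\eta$. Thus
$z_i$ and $z_i'$ have the same coefficients in $d_1$ as in~$d_2$. Let $\alpha$ and
$\beta$ be the factors by which $\varepsilon_l$ is multiplied when $a$ is added to
$y_i$ and to $y_j$, respectively. Then
$$d_1-d_2=(1-\eta\alpha)(1-\alpha\beta)\,\varepsilon_l(y)z_l.$$
If $l>j$, then $\alpha=\beta=\eta_l$. If $l<j$, then $\beta=-\eta$, and
$(1-\eta\alpha)(1+\eta\alpha)=0$. In both cases $d_1=d_2$.

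Finally, $\omega^{i-1}a$ and $\omega^{j-1}a$ are distinct and nonzero, so the form
$y_1+\omega y_2+\omega^2y_3$ takes all four values on $y,y^i,y^j,y^{ij}$. Hence
$\sigma(y)\sigma(y^i)=-\sigma(y^j)\sigma(y^{ij})$, and the two contributions cancel.
\end{proof}

Condition~\eqref{sds} says that the sets $f_t^{-1}(-1)$ are
$4$-$\{u^2;u(u-1)/2;u(u-2)\}$ supplementary difference sets. The next lemma is due
to Xia and Liu~\cite{XL91,XL96}; see also~\cite{XXS03}. We include a short proof.

\begin{lemma}\label{xia}
If $q\not\equiv7\pmod8$ is an odd prime power, then there are functions
satisfying~\eqref{sds} on the additive group of $\F_{q^2}$, with $u=q$.
\end{lemma}

\begin{proof}
Let $\kappa=2$ if $q\equiv1\pmod4$ and $\kappa=4$ if $q\equiv3\pmod 8$, so that
$(q+1)/\kappa$ is odd. Let $\gamma$ be a primitive element of $\F_{q^2}$, and put
$K_j=\gamma^j\langle\gamma^\kappa\rangle$ for $0\le j<\kappa$. Then $K_j\cup\{0\}$
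is a union of $(q+1)/\kappa$ one-dimensional $\F_q$-subspaces. Let $s_j$ be a
signed sum of their indicator functions, with signs adding up to~$1$. This function
is $\pm1$ on $K_j\cup\{0\}$, vanishes elsewhere, and has sum~$q$. Let $\phi_j$
vanish outside $K_j$ and satisfy $\phi_j(\gamma^{j+\kappa i})=(-1)^i$. It has sum~$0$.

Fix a nontrivial additive character $\psi$, and write $\hat f=\sum_xf(x)\psi(x)$.
Since $\psi$ is trivial on exactly one of the $q+1$ subspaces,
$\sum_j|\hat s_j|^2=q^2$. Each of the $\kappa$ multiplicative characters $\chi$ with
$\chi(\gamma^\kappa)=-1$ equals $\sum_j\chi(\gamma)^j\phi_j$, and the matrix
$\kappa^{-1/2}(\chi(\gamma)^j)_{\chi,j}$ is unitary. The Gauss sums $\hat\chi$ have
absolute value~$q$, so $\sum_j|\hat\phi_j|^2=q^2$.

For $\kappa=2$ take the four functions $s_0\pm\phi_1$ and $s_1\pm\phi_0$. The
parallelogram law gives $\sum_t|\hat f_t|^2=4q^2$. For $\kappa=4$ take
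$s_j+\sum_iW_{ji}\phi_i$, $0\le j<4$, where $W$ is a conference matrix of
order~$4$: it has zero diagonal, other entries $\pm1$, and $W^tW=3I$. Here $-1$ is an
odd power of $\gamma^\kappa$, so $\phi_j$ is an odd function, while $s_j$ is even.
Thus $\hat\phi_j$ is purely imaginary and $\hat s_j$ is real, and
$\sum_t|\hat f_t|^2=q^2+3q^2$.

In both cases the four functions take values $\pm1$ and have sum~$q$. So
$\sum_t|\hat f_t|^2=4q^2$ holds for the trivial character too, and~\eqref{sds}
follows by Fourier inversion.
\end{proof}

Completing work of McFarland, Iiams, and Liebler, Schmidt
\cite[Corollary~1.2]{Sch26} proved that if $p\ge7$ is a prime with
$p\equiv3\pmod4$, then no group of order $4p^2$ contains a $(4p^2,2p^2-p,p^2-p)$
difference set. Combining this with Theorem~\ref{gs}, Lemma~\ref{xia}, and
Dirichlet's theorem on primes, we obtain the following.

\begin{theorem}\label{nods}
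The set $\C^3(4q^2,2q^2-q,q^2-q)$ is nonempty for every odd prime power
$q\not\equiv7\pmod8$. For each of the infinitely many primes $q\equiv3\pmod8$,
$q\ge11$, cubes with these parameters exist but difference sets do not.
\end{theorem}

The restriction to dimension~$3$ comes from~$\sigma$, which needs a linear form over
$\F_4$ with distinct nonzero coefficients.

\section{Affine cubes}\label{sec4}

An \emph{affine design} with parameters $s\ge2$ and $\mu\ge1$ has a set $Z$ of
$s^2\mu$ points and $r=(s^2\mu-1)/(s-1)\ge3$ parallel classes, each consisting of
$s$ blocks of size $s\mu$. Nonparallel blocks meet in $\mu$ points, and two points
lie in $(r-1)/s=r-s\mu$ common blocks. The standard examples are the hyperplanes of
a finite affine space and, for $s=2$, the Hadamard $3$-designs. We label the blocks in
each class by $\Z_s$, and let $\pi_a(z)$ be the label of the block of class
$a\in\{1,\ldots,r\}$ containing~$z$.

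Wallis~\cite{WW71} built a symmetric design from any affine design; see also
McFarland~\cite{RM73}. We extend his construction to $n$ dimensions. Put
$Y=\{0,\ldots,r\}$. A \emph{Latin hypercube} is a map $L:Y^n\to Y$ that is bijective
in each variable. For $s=2$, the existence statement below is the theorem of
Bahmanian and Suda~\cite{BS26}, who use Latin hypercubes to extend a construction of
Kharaghani~\cite{HK85}.

\begin{theorem}\label{affine}
For every Latin hypercube $L$ and every $f:Y^n\to\Z_s$, the function
\begin{equation}\label{acube}
C(y,z)=\big[\,L(y)\ne0\ \text{ and }\ \pi_{L(y)}(z_1)+\cdots+\pi_{L(y)}(z_n)=f(y)\,\big]
\end{equation}
belongs to $\C^n(s^2\mu(r+1),\,s\mu r,\,\mu(r-1))$. If $n\ge3$, then for every $L$
more than half of the functions~$f$ give non-group cubes.
\end{theorem}

\begin{proof}
By symmetry it suffices to consider a slice in positions $1,2$. On the columns
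$\{y_2\}\times Z$, the row $(y_1,z_1)$ is zero if $L(y)=0$, and is otherwise the
indicator of a block of class $L(y)$. So it has $s\mu r$ ones. Two distinct rows with
the same $y_1$ have equal blocks for $(r-1)/s$ values of $y_2$, and no common ones
elsewhere. Two rows with different $y_1$ have nonparallel blocks for $r-1$ values of
$y_2$, and one of them vanishes for each of the other two values. In both cases the
inner product is $\mu(r-1)$.

Now let $n\ge3$ and choose $f$ uniformly at random. Condition on the values of $f$
with $y_3=\cdots=y_n=0$, and fix a slice determined by them. It contains $v$ distinct
lines in direction~$1$, and for each $b\in Y$ exactly $|Z|$ of these vanish on
$\{b\}\times Z$.

For every $(y_2,\ldots,y_n)$ with $(y_3,\ldots,y_n)\ne0$, fix some $z_2,\ldots,z_n$
and take the corresponding line in direction~$1$. We get
$(r+1)^{n-1}-(r+1)\ge4n$ independent random lines. Each is uniformly distributed over
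$s^r$ vectors, all vanishing on one set $\{b\}\times Z$. It therefore occurs in the
fixed slice with probability at most
$$|Z|/s^r=(1+r(s-1))/s^r\le 1/2.$$
The inequality follows from the binomial expansion of $(1+(s-1))^r$, since $r\ge3$.
Thus the probability of having only $v$ distinct lines in direction~$1$ is at most
$2^{-4n}$. The same holds in every direction. As $n2^{-4n}<1/2$, Lemma~\ref{lines}
completes the proof.
\end{proof}

We call the cubes~\eqref{acube} \emph{affine cubes}. Ionin~\cite{YI98} showed how to
assemble designs of this kind into larger symmetric designs by means of balanced
generalised weighing matrices; see also \cite{JP94,HK00,IS06}. His method can be
carried out in all directions at once.

\begin{theorem}\label{ionin}
Suppose that an affine design with parameters $s$, $\mu$ exists, and put $N=s(r+1)$.
Let $\rho\in\{r,N-r\}$ be a prime power and $Q=\rho^2$. Then for all $d\ge1$ and
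$n\ge2$ there is an $n$-cube of symmetric designs with parameters
$$\Big(s\mu N\,\frac{Q^d-1}{Q-1},\ \ s\mu\rho\,Q^{d-1},\ \ s\mu(\rho-s\mu)\,Q^{d-1}\Big).$$
\end{theorem}

\begin{proof}
Write each $t\in\Z_N$ uniquely as $a+(r+1)c$ with $a\in Y$, $c\in\Z_s$, and put
$E_t(z)=[a\ne0\text{ and }\sum_i\pi_a(z_i)=c]$. For $g\in\Z_N$ let
$$C_g(y,z)=E_{g+y_1+\cdots+y_n}(z),$$
where the $y_i\in Y$ are read as integers. Each $C_g$ is an affine cube, and
$\sum_gC_g$ is constantly equal to~$r$.

Let $A_g$ be the slice of $C_g$ at some fixed location, say in positions $1,2$. We
claim that
\begin{equation}\label{shift}
A_gA_{g'}^t=A_{g-g'}A_0^t.
\end{equation}
An entry of $A_gA_{g'}^t$ has the form $\sum_{b=0}^r\Gamma(t+b,t'+b)$, where
$$\Gamma(t,t')=\sum_{z_2\in Z}E_t(z_1,z_2,\ldots,z_n)E_{t'}(z_1',z_2,\ldots,z_n).$$
Increasing $g$ and $g'$ by one changes this entry by
$\Gamma(t+r+1,t'+r+1)-\Gamma(t,t')$. Let $t$ and $t'$ correspond to $(a,c)$ and
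$(a',c')$. Then $\Gamma(t,t')=0$ if $a=0$ or $a'=0$. Otherwise it equals $\mu$ if
$a\ne a'$, and $s\mu[\pi_a(z_1)-c=\pi_a(z_1')-c']$ if $a=a'$. These values do not
change when $c$ and $c'$ are both increased by one, which proves~\eqref{shift}.

If $\rho=N-r$, replace every $C_g$ by $1-C_g$. This preserves~\eqref{shift}, because
all the $A_g$ have the same constant row sum. In either case $\sum_gA_g=\rho J$, and
the cubes $C_g$ have parameters
$(v_0,k_0,\lambda_0)=(s\mu N,s\mu\rho,s\mu(\rho-s\mu))$. The identity
$\lambda_0v_0=k_0^2-(k_0-\lambda_0)$ gives $\lambda_0=s\mu(Q-1)/N$.

Since $s$ divides $r-1$ and $\rho\equiv\pm r\pmod N$, the number $N$ divides $Q-1$.
Choose an epimorphism $\ell:\F_Q^*\to\Z_N$ and a set $T$ of coset representatives of
$\F_Q^*$ in $\F_{Q^d}^*$. Let $\Tr$ be the trace from $\F_{Q^d}$ to $\F_Q$. Define a
cube on the index set $T\times Y\times Z$ by
$$D(w,y,z)=C_{\ell(\Tr(w_1\cdots w_n))}(y,z),$$
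with value $0$ when the trace vanishes.

A slice $B$ of $D$ is a block matrix with blocks $A_{\ell(\Tr(\xi wx))}$ or $0$,
where $w,x\in T$ and $\xi\ne0$ is fixed. Each block row has $Q^{d-1}$ nonzero
blocks, so the diagonal blocks of $BB^t$ equal
$Q^{d-1}((k_0-\lambda_0)I+\lambda_0J)$. For $w\ne w'$, the linear forms
$x\mapsto\Tr(\xi wx)$ and $x\mapsto\Tr(\xi w'x)$ are independent. Their ratio thus
takes each value in $\F_Q^*$ for exactly $Q^{d-2}$ elements $x\in T$.
By~\eqref{shift}, the $(w,w')$ block of $BB^t$ is
$$Q^{d-2}\,\frac{Q-1}{N}\sum_{g\in\Z_N}A_gA_0^t
=Q^{d-2}\,\frac{Q-1}{N}\,\rho k_0J=Q^{d-1}\lambda_0J.$$
Hence $B$ is a symmetric design with the stated parameters.
\end{proof}

K\"{o}lsch \cite[Theorem~10]{LK26} found difference sets with these parameters when
the affine design is an affine space over a field of odd prime order~$s$, $\rho=r$,
and $s\nmid d$. Theorem~\ref{ionin} needs none of these restrictions. For instance,
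the Paley Hadamard matrices allow $s=2$ and any prime power $\rho=r\equiv3\pmod4$.

\section{Cubes of order $4^m$}\label{sec5}

Throughout this section $h=2^m$ and $v=h^2$, and $\C^n_m$ is the set of $n$-cubes of
designs with parameters~\eqref{par}. Asymptotic notation refers to $m\to\infty$ with
$n$ fixed.

\begin{theorem}\label{manyng}
For all $m\ge2$ and $n\ge3$, the set $\C^n_m$ contains non-group cubes. The number of
inequivalent ones is at least $2^{(1-o(1))m2^{mn}}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{affine} to the hyperplanes of $AG(m,2)$, with $s=2$, $\mu=h/4$,
and $r=h-1$. Every Latin hypercube $L$ gives a non-group cube, and $L$ can be read off
from the cube. By a theorem of Keevash~\cite{PK18}, there are
$((1+o(1))h/e^n)^{h^n}$ Latin hypercubes $Y^n\to Y$ with $|Y|=h$. Dividing by
$n!\,(v!)^n=2^{O(mh^2)}$ gives the bound.
\end{proof}

The other two results use a large supply of Hadamard matrices. Let $R_m$ be the
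number of Hadamard matrices of order $2^m$, counted up to permuting and negating rows.
Doubling is a standard way of producing many Hadamard matrices (cf.~\cite{LLT00}),
and we simply iterate it.

\begin{lemma}\label{count}
For $m\ge2$ we have $\log_2R_m\ge(m-2)^22^{m-2}$.
\end{lemma}

\begin{proof}
The case $m=2$ is clear. Take Hadamard matrices $A$, $B$ of order~$h$ and a bijection
$\varphi$ from the rows of $A$ to the rows of~$B$. The $2h$ vectors
$(a,\pm\varphi(a))$ are the rows of a Hadamard matrix. Taken up to sign, they determine
the rows of $A$ and $B$ up to sign, and also~$\varphi$. Hence $R_{m+1}\ge h!\,R_m^2$.
Since $\log_2h!\ge h\log_2(h/e)\ge h(m-\frac32)$, induction gives
$\log_2R_{m+1}\ge h(m-\frac32)+\frac h2(m-2)^2=\frac h2(m-1)^2$.
\end{proof}

This exceeds the growth rate $2^{O(h\log h)}$ conjectured in~\cite{FJZ}; we claim no
priority for the observation.

A \emph{grid} of a Hadamard matrix of order $h^2$ is a partition of its rows and a
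partition of its columns, each into $h$ \emph{classes} of size~$h$, such that all
$h^2$ resulting submatrices have rank one. Hadamard equivalences carry grids to grids.

\begin{lemma}\label{grid}
A grid is determined by any one of its classes.
\end{lemma}

\begin{proof}
Restrict the matrix to a row class. The restriction has rank~$h$, and columns in the
same class become proportional. So columns in different classes do not become
proportional, and the column partition is determined. In the same way a column class
determines the row partition.
\end{proof}

\begin{theorem}\label{manyg}
For all $m\ge4$ and $n\ge3$, the set $\C^n_m$ contains at least
$$2^{(m-2)^24^{m-1}-3m2^m-2}$$
inequivalent group cubes over $\Z_2^{2m}$ that are non-difference cubes.
\end{theorem}

\begin{proof}
Let $V=\F_2^m$. Represent the $R_m$ classes of Hadamard matrices by matrices indexed
by~$V$ whose column $0$ consists of ones. For each of the $R_m^h$ families
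$(H_a)_{a\in V}$ of representatives, define a matrix indexed by $V^2$ by
$$M((a,b),(x,y))=H_a(b,a+y)\,(-1)^{x\cdot(a+y)}.$$
Summing over $x$ shows that all row sums are $h$, and that rows with different~$a$
are orthogonal. Distinct rows with the same $a$ are orthogonal because $H_a$ is a
Hadamard matrix. So $M$ is the signed form of a design on $V^2$ with
parameters~\eqref{par}.

Every row is a translate of a function $g(y)(-1)^{x\cdot y}$ with $g:V\to\{\pm1\}$
and $g(0)=1$. The autocorrelation of this function at $(c,d)\ne0$ vanishes, as one
sees by summing over $x$ if $d\ne0$ and over $y$ if $d=0$. Hence the blocks are
difference sets; they are those of McFarland~\cite{RM73}. Their developments lie in at
most $2^h$ equivalence classes, which we call \emph{special}.

Next we bound the number of families for which $M$ is obtained from a given Hadamard
matrix $M_0$ by permuting rows and columns. The rows with constant $a$ and the columns
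with constant $y$ form a grid of~$M_0$. By Lemma~\ref{grid} there are at most
$\binom vh$ grids. The row classes can be labelled in $h!$ ways. This determines the
labels of the column classes, because the submatrix $(a,y)$ is constant exactly when
$a=y$. There are $h^h$ ways to choose the column with $x=0$ in every class. These
columns determine each $H_a$ up to the order of its rows, and hence determine the
family. So there are at most $\binom vh h!\,h^h\le h^{3h}$ such families.

Allowing for duality and using Lemma~\ref{count}, we get at least
$R_m^h/(2h^{3h})\ge2^{E-1}$ inequivalent designs, where $E=(m-2)^24^{m-1}-3m2^m$. For
$m\ge4$ we have $E\ge4h$, so at least $2^{E-1}-2^h\ge2^{E-2}$ of these designs are not
special. The group cube~\eqref{gcube} of such a design has special slices, slices
equivalent to the design, and no others. It is therefore a non-difference cube, and its
equivalence class determines that of the design.
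\end{proof}

A group cube has at most $v+1$ inequivalent slices, out of $\binom n2v^{n-2}$ slices
in all. General cubes are subject to no such limitation. To show this we give each
class of indices its own Hadamard matrix, an idea used for strongly regular graphs by
Wallis~\cite{WW71} and Fon-Der-Flaass~\cite{FdF02}.

\begin{theorem}\label{allslices}
Let $n\ge3$. For all sufficiently large $m$ there is a cube in $\C^n_m$ whose
$\binom n2v^{n-2}$ slices are pairwise inequivalent. Moreover, no two slices of its
signed form are Hadamard equivalent.
\end{theorem}

\begin{proof}
\emph{Step 1: the ingredients.} The \emph{kernel} $K(H)$ of a Hadamard matrix $H$ is
the set of $\{\pm1\}$-vectors $\delta$ such that entrywise multiplication by $\delta$
permutes the rows of $H$ up to sign. Each $\delta\in K(H)$ is, up to sign, the product
of the first row and some row. So $|K(H)|$ is at most twice the order of~$H$, and every
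nonconstant $\delta\in K(H)$ has sum zero.

For large $m$ we choose Hadamard matrices $H_{i,b}$, for $1\le i\le n$ and $b\in\Z_h$,
indexed by $\Z_h$ and with column $0$ consisting of ones, such that:
\begin{itemize}
\item[(a)] no two of them are Hadamard equivalent;
\item[(b)] their kernels contain only constant vectors;
\item[(c)] for every nonempty $U\subseteq\{1,\ldots,n\}$ and all $y_l$ and
$z_l\ne z_l'$ ($l\in U$), the function
$\eta(a)=\prod_{l\in U}H_{l,y_l}(z_l,a)H_{l,y_l}(z_l',a)$ on $\Z_h$ is neither
$1$ nor $(-1)^a$.
\end{itemize}

To see that this is possible, let $A$ and $B$ be independent uniformly random Hadamard
matrices of order $h/2$, and let
$H=\left(\begin{smallmatrix}A&A\\B&-B\end{smallmatrix}\right)$. A vector in $K(H)$ is
either $(\delta,\delta)$ with $\delta\in K(A)\cap K(B)$, or $(\delta,-\delta)$, in
which case $A$ and $B$ are Hadamard equivalent. By Lemma~\ref{count} there are
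$2^{\Omega(m^2h)}$ choices for~$B$, while a Hadamard equivalence class of order at most
$h$ has $2^{O(mh)}$ members. So the second case has probability $o(1)$. The distribution
of $B$ is invariant under column permutations, so $K(A)\cap K(B)$ contains a nonconstant
vector with probability at most $h^2/\binom{h/2}{h/4}=o(1)$. Thus $2^{\Omega(m^2h)}$
matrices satisfy~(b), and we can select $nh$ of them satisfying~(a).

Negate rows to make column $0$ positive, and permute the other columns of each matrix
independently at random. This preserves (a) and~(b). The factors of $\eta$ belonging to
different $l$ are independent, and each is uniformly distributed over
$\binom{h-1}{h/2}$ vectors. There are at most $h^{3n}$ choices of the data in~(c), so
(c) fails with probability at most $2h^{3n}/\binom{h-1}{h/2}=o(1)$. We now fix matrices
satisfying (a)--(c).

\emph{Step 2: the cube.} For $y\in\Z_h^n$ put $\bar y=y_1+\cdots+y_n$. Let $\tau(y)=1$
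if $\bar y=0$, and let the other $\tau(y)$ be independent uniformly random signs. Define
$$F(y,z)=\tau(y)\prod_{l=1}^nH_{l,y_l}(z_l,\bar y),\qquad y,z\in\Z_h^n.$$
A slice in positions $i<j$ has the form
\begin{equation}\label{slice}
S((b,x),(c,w))=\theta(b,c)\,H_{i,b}(x,b+c+d)\,H_{j,c}(w,b+c+d).
\end{equation}
Here $d$ is the sum of the fixed $y_l$, and
$\theta(b,c)=\tau(y)\prod_{l\ne i,j}H_{l,y_l}(z_l,b+c+d)$ with $y_i=b$, $y_j=c$.
Summing over $w$ shows that all row sums are~$h$, and that rows with different $b$ are
orthogonal. Summing over $c$ shows that distinct rows with the same $b$ are orthogonal.
So $F$ is the signed form of a cube in $\C^n_m$. The rows with constant $b$ and the
columns with constant $c$ form a grid of~$S$, which we call \emph{standard}.

\emph{Step 3: with probability $1-o(1)$, no slice has a second grid.} By
Lemma~\ref{grid}, a second grid of~$S$ shares no class with the standard one. Join two
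standard row classes if some class of the second grid meets both. This graph has no
isolated vertices, so it contains a forest with $h/2$ edges. For each of these edges
choose a pair of rows witnessing it. Choose $h/2$ pairs of columns in the same way.

The four entries common to a chosen pair of rows and a chosen pair of columns have
product~$1$. Written additively, these are $h^2/4$ affine equations over $\F_2$ in the
$h^2$ values of $\tau$ occurring in~$S$. Their linear parts are the tensor products of
the edge vectors of two forests, and so are linearly independent. Only $h$ of the values
are not random. Hence the equations hold with probability at most $2^{h-h^2/4}$. There are
at most $v^{2h}=2^{4mh}$ choices of the pairs, and the number of slices is polynomial
in~$h$. The union bound proves the claim.

\emph{Step 4: comparing two slices.} Assume that no slice has a second grid, and that
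slices $S$ and $S'$ at different locations are Hadamard equivalent. We use primes for the
data of~$S'$ in~\eqref{slice}. The equivalence maps the standard grid to the standard
grid. Restricting the row class $b$ of $S$ to one column from each column class gives a
matrix Hadamard equivalent to $H_{i,b}$. Likewise the column class $c$ gives $H_{j,c}$.
By~(a), the two slices are in the same positions $i<j$, the equivalence does not
transpose, and it maps every class to the class with the same index.

It is therefore given by signed permutation matrices $P_b$ and $Q_c$ acting within the
classes. Comparing the rank-one submatrices, we find signs $\alpha(b,c)$ and $\beta(b,c)$
such that $\theta\theta'=\alpha\beta$ and
\begin{align*}
P_b\,H_{i,b}(\cdot,b+c+d)&=\alpha(b,c)\,H_{i,b}(\cdot,b+c+d'),\\
Q_c\,H_{j,c}(\cdot,b+c+d)&=\beta(b,c)\,H_{j,c}(\cdot,b+c+d').
\end{align*}

Suppose first that $S$ and $S'$ have the same fixed coordinates $y_l$. Then $d=d'$, and
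$\theta(b,c)\theta'(b,c)=\eta(b+c+d)$ for a function $\eta$ as in~(c). By~(b), $\alpha$
depends only on $b$ and $\beta$ only on~$c$. So the matrix $(\eta(b+c+d))_{b,c}$ has rank
one, and $\eta(a)\eta(a+2)=\eta(a+1)^2=1$ for all~$a$. Since $\eta(0)=1$, this
contradicts~(c).

Otherwise $S$ and $S'$ involve disjoint sets of values of~$\tau$, and $\theta\theta'$
equals any given function with probability at most $2^{h-h^2}$. The first row of $P_b$
determines $\alpha(b,\cdot)$, and the first row of $Q_c$ determines $\beta(\cdot,c)$.
Hence $\alpha\beta$ belongs to a list of at most $(2h)^{2h}$ functions that does not
depend on~$\tau$. The probability that $\theta\theta'$ is in this list is at most
$(2h)^{2h}2^{h-h^2}$, and the sum of these bounds over all pairs of slices is $o(1)$.
Thus almost every $\tau$ gives a cube with the required property.
\end{proof}

\section{Small examples}\label{sec6}

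The smallest affine design gives an explicit non-group cube of $(16,6,2)$ designs in
every dimension $n\ge3$.

\begin{example}
For $y,z\in\F_4^n$, let
$$C(y,z)=\langle y_1+\cdots+y_n,\ z_1+\cdots+z_n\rangle+[\,y=(1,0,\ldots,0)\,]\pmod 2.$$
This is an affine cube, with $L(y)=\sum y_i$ and $\pi_a(z)=\langle a,z\rangle$. In any
direction, take a line meeting the cells with $y=(1,0,\ldots,0)$. Adding $1$ to two of its
fixed $y$-coordinates gives a line differing from it in exactly $4$ entries. Distinct
parallel lines of one slice differ in $8$ entries, so there are more than $16$ lines in
this direction. By Lemma~\ref{lines}, $C$ is a non-group cube.
\end{example}

No non-group cubes of order less than $16$ were found in~\cite{KPT}. Such cubes can be
obtained from Knuth's description of semifields by $3$-dimensional arrays~\cite{DK65}.

\begin{proposition}
The sets $\C^3(13,4,1)$ and $\C^3(15,7,3)$ contain non-group cubes.
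\end{proposition}

\begin{proof}
For $p^d=3^3$ and $p^d=2^4$ there is a semifield $(S,+,*)$ of order $p^d$ that is not
isotopic to a field~\cite{DK65}. Regard $S$ as a vector space over $\F_p$. For projective
points $x,y$ and a hyperplane $W$, put $C(x,y,W)=[x*y\in W]$. The product is bilinear and
has no zero divisors, so every slice is the point-hyperplane design of $PG(d-1,p)$.

The field of order $p^d$ gives in this way the Singer difference cube $[\Tr(xyw)=0]$. By
\cite[Section~5]{KPT}, it is the only group cube with these parameters up to equivalence.
Suppose that $C$ is equivalent to it. The Singer cube is symmetric in its coordinates, so
we may assume that the coordinates are not permuted. The lines of both cubes are the
hyperplanes of the three projective spaces indexing them. Hence the equivalence consists
of collineations, and these are linear because $p$ is prime and $d\ge3$.

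We get linear bijections $\alpha,\beta,\gamma:S\to\F_{p^d}$ with
$\gamma(x*y)=c(x,y)\alpha(x)\beta(y)$ for all nonzero $x,y$, where $c(x,y)\in\F_p^*$. Two
linear bijections that are proportional at every vector differ by a constant factor. So
$c(x,y)$ depends on neither $x$ nor~$y$, and $S$ is isotopic to a field, a contradiction.
\end{proof}

Table~\ref{tab} lists some small parameters from Sections~\ref{sec3} and~\ref{sec4} for
which we know of no earlier cubes of dimension $n\ge3$. An asterisk marks those for which
difference sets are ruled out in Theorem~\ref{nods}. A nonexistence proof for difference
sets in any row of the upper half would extend the conclusion of that theorem, for those
parameters, to all dimensions.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcl}
\hline
Parameters & Dimension & Construction\\
\hline
$(160,54,18)$ & all & Theorem~\ref{ionin}, $(s,\mu,\rho,d)=(2,1,3,2)$\\
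$(416,250,150)$ & all & Theorem~\ref{ionin}, $(s,\mu,\rho,d)=(2,1,5,2)$\\
$(1456,486,162)$ & all & Theorem~\ref{ionin}, $(s,\mu,\rho,d)=(2,1,3,3)$\\
$(2496,500,100)$ & all & Theorem~\ref{ionin}, $(s,\mu,\rho,d)=(4,1,5,2)$\\
\hline
$(484,231,110)^*$ & $3$ & Theorem~\ref{nods}, $q=11$\\
$(676,325,156)$ & $3$ & Theorem~\ref{nods}, $q=13$\\
$(1156,561,272)$ & $3$ & Theorem~\ref{nods}, $q=17$\\
$(1444,703,342)^*$ & $3$ & Theorem~\ref{nods}, $q=19$\\
\hline
\end{tabular}
\vskip 2mm
\caption{New parameters of cubes.}\label{tab}
\end{center}
\end{table}

\end{document}
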